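\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}
\title{Smooth models of the Jacobians of a linear system on a projective surface.}
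\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of 1-dimensional sheaves on a surface $X$ compactifies the family of Jacobians of a linear system. By a theorem of Yuan its fibers have the expected dimension when $-K_X$ is nef. We prove a converse which applies to every smooth birational model of the family, modular or not. If $-K_X$ is not nef and $H$ is very ample, then for $m\gg0$ every smooth proper model over $|mH|$ has a fiber of dimension at least $g+m/2$, where $g$ is the genus of the curves. Apart from Enriques and bielliptic surfaces, this decides when the Jacobians of $|mH|$ have a flat smooth model. We also obtain the corresponding obstruction for Hitchin systems twisted by a divisor of degree less than the canonical degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Motivations.}
Two families of Jacobians come with a standard compactification.
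\begin{enumerate}
\item[(A)] The Jacobians of the smooth curves in a linear system $|L|$ on a projective surface $X$ are compactified by semistable 1-dimensional sheaves on $X$.
\item[(B)] The Jacobians of the smooth spectral curves of degree $n$ in $\Tot(\mo_C(D))$, for a divisor $D$ on a smooth curve $C$, are compactified by semistable Higgs bundles.
\end{enumerate}
In both cases one wants the compactification to be smooth, and flat over the base. The difficulty with flatness lies over the non-reduced curves.

In (B), the fibers have the expected dimension when $D=K_C$ by Ginzburg \cite{Gin}, and when $\deg D>2g_C-2$ by Chaudouard and Laumon \cite{CL}. In (A), Maulik and Shen \cite{MS} treated toric del Pezzo surfaces. Yuan \cite{Yuan} then proved the expected bound over every curve whose components $C$ satisfy $C.K_X\leq0$. The recent work on $\chi$-independence for symplectic surfaces \cite{DHKSV}, and on the GV/PT and $P=C$ conjectures for del Pezzo surfaces \cite{Zh1,Zh2}, also lies in this range.

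Outside this range the moduli of sheaves behave badly. If $C.K_X>0$, then by \cite[Theorem 1.2]{Yuan} the dimension of the stack of pure sheaves on $nC$ exceeds the expected one by
\begin{equation}\label{excess}
n^2(g_C-1)-(g_{nC}-1)=\binom n2\,C.K_X.
\end{equation}
This could be a defect of the moduli problem, to be cured by another stability condition or by a compactification which does not parametrize sheaves at all.

\begin{que}\label{mque}
When does the family of Jacobians in (A) or (B) have a birational model with smooth total space which is proper and flat over the given base?
\end{que}

Brosnan asked the analogous question for arbitrary smooth proper families in \cite{Bro}, motivated by the compactification of intermediate Jacobians due to Laza, Sacc\`a and Voisin \cite{LSV}. He found obstructions in local intersection cohomology. For hyperplane sections $\Gamma$ of dimension $d$, the obstruction he computes is the failure of $b_{d+k}(\Gamma)=b_{d-k}(\Gamma)$ for some $k\geq2$, and this never happens for curves.

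We show that the excess (\ref{excess}) is forced by the family of Jacobians itself. This answers Question \ref{mque} for large multiples of an ample class on all surfaces other than the Enriques and bielliptic ones.

\subsection{Notations \& Conventions.}
We work over $\bc$. Let $X$ be a smooth projective surface, $L$ a line bundle with $L^2>0$, and $V\subset H^0(X,L)$ a base point free subspace. Put
\[B:=|V|\cong\p^N,\qquad F:=\bc(B),\qquad W:=H^0(X,K_X+L).\]
The members of $B$ are denoted by $\Gamma$, and we assume that their arithmetic genus $g$ is positive. The generic member $\Gamma_F$ is smooth and geometrically connected. Write $J^d:=\Pic^d(\Gamma_F)$.

Let $T$ be a torsor under an abelian variety over $F$ which receives a finite surjective morphism $J^1\ra T$. Every $J^d$ is such a torsor, because $J^d\cong J^{d+L^2}$ and multiplication by $d\neq0$ maps $J^1$ onto $J^d$. So is every abelian variety isogenous to $J^0$.

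A \textbf{smooth model} over a non-empty open set $B'\subset B$ is a proper morphism $\pi:Y\ra B'$ from a smooth irreducible variety, whose generic fiber is birational over $F$ to some such $T$. Its \textbf{excess} is
\[\ep(Y):=\max_{b\in B'}\dim\pi^{-1}(b)-g.\]
Thus $\pi$ is flat if and only if $\ep(Y)=0$. Smooth models exist by resolution of singularities. We write $\ep(L)$ for the least excess of a smooth model over the complete linear system $|L|$.

For $\Gamma\in B$ with local equation $f$, let $\Sing\Gamma$ be the subscheme defined by $f$ and its partial derivatives. Put
\[U:=\{\Gamma\in B\mid \Sing\Gamma\text{ is finite and }V\ra H^0(L|_{\Sing\Gamma})\text{ is onto}\}.\]
This set is open and contains the smooth members. Let $\gamma(B')$ be the codimension of $B'\setminus U$ in $B'$.

A \textbf{divisor over $X$} is a smooth irreducible curve $E$ on a smooth projective surface $X'$ with a birational morphism $\mu:X'\ra X$. Its log discrepancy is $a:=1+\operatorname{ord}_E K_{X'/X}$. For a section $\sigma$ of a line bundle on $X$, let $\nu(\sigma)$ be the order along $E$ of its pull-back, as a section of the pulled back line bundle. Let $V_j\subset V$ and $W_j\subset W$ be the subspaces where $\nu\geq j$, and define
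\begin{equation}\label{defe}
e(E,n):=\sum_{j=1}^{n-a}\dim W/W_j-\sum_{j=1}^{n-1}\dim V/V_j.
\end{equation}
An integral curve $C\subset X$ is viewed as a divisor over $X$ through an embedded resolution. In that case $a=1$ and $\nu$ is the order of vanishing along $C$.

\subsection{Results \& Applications.}

\begin{thm}\label{main1}
Let $X$ be a smooth projective surface and $H$ a very ample line bundle on it.
\begin{enumerate}
\item If $-K_X$ is not nef, then $\ep(mH)\geq m/2$ for all $m\gg0$.
\item If $-K_X$ is nef and $X$ is neither Enriques nor bielliptic, then $\ep(L)=0$ for every very ample $L$.
\end{enumerate}
\end{thm}

Part (2) follows from Yuan's theorem and standard deformation theory. The new assertion is (1). It comes from the following inequality, which requires neither a complete nor a very positive linear system.

\begin{thm}\label{main2}
Let $E$ be a divisor over $X$ and let $n\geq1$ satisfy $V_n\neq V_{n+1}$. Let $B'\subset B$ be an open set meeting $|V_n|$, and let $\pi:Y\ra B'$ be a smooth model. Then either $\ep(Y)\geq\gamma(B')-1$, or
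\[\dim\pi^{-1}(\Gamma)\geq g+e(E,n)\quad\text{for every }\Gamma\in|V_n|\cap B'.\]
In particular, if $\gamma(B')\geq2$ and $e(E,n)>0$, then no smooth model over $B'$ is flat.
\end{thm}

The condition $\gamma(B')\geq2$ holds whenever $V$ is very ample (Lemma \ref{gamma}). For an integral curve $C$ and a sufficiently positive complete linear system, $e(C,n)$ is exactly the number (\ref{excess}).

\begin{coro}\label{hit}
Let $C$ be a smooth projective curve, $n\geq2$, and $D$ a divisor on $C$ such that $nD$ is very ample and $(n-1)D$ is base point free. If $\deg D<2g_C-2$, then the Jacobians of the spectral curves have no flat smooth model over the Hitchin base $\bigoplus_{k=1}^nH^0(C,kD)$.
\end{coro}

For $D=K_C$ and for $\deg D>2g_C-2$, the moduli space of stable Higgs bundles of degree prime to $n$ is such a model \cite{Nit,Gin,CL}. So the bound on the degree is sharp.

\begin{proof}
Let $p:X\ra C$ be the projective completion of $\Tot(\mo_C(D))$. Identify $C$ with the zero section $\{\lambda=0\}$, and take $L=\mo_X(nC)$ and $V=H^0(X,L)$. Since $K_X=-2C+p^*(K_C+D)$, we have
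\[V=\bigoplus_{k=0}^nH^0(kD)\,\lambda^{n-k},\qquad W=\bigoplus_{k=2}^nH^0(K_C+(k-1)D)\,\lambda^{n-k}.\]
The Hitchin base is the open set $B'\subset B$ where the coefficient of $\lambda^n$ is not zero. By our hypotheses $V$ is base point free and embeds $\Tot(\mo_C(D))$, which contains all members of $B'$. Hence $\gamma(B')\geq2$ by Lemma \ref{gamma}. Moreover
\[e(C,n)=\sum_{k=2}^n(k-1)\big(h^0(K_C+(k-1)D)-h^0(kD)\big).\]

Put $d=\deg D>0$. Then $g_C\geq2$ and $h^0(K_C+(k-1)D)=g_C-1+(k-1)d$. If $kD$ is non-special, the $k$-th difference is $2g_C-2-d>0$. If $kD$ is special, Clifford's theorem gives $h^0(kD)\leq kd/2+1$, so the difference is at least $g_C-2\geq0$. A curve with a very ample special divisor has genus at least $3$. Thus the term $k=n$ is positive in both cases, and $e(C,n)>0$.
\end{proof}

\begin{coro}\label{p3}
Let $X\subset\p^3$ be a smooth surface of degree $d$ with hyperplane class $H$.
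\begin{enumerate}
\item For $m\geq2$, we have $\ep(mH)=0$ if and only if $d\leq4$.
\item If $X$ is the Fermat surface and $d\geq6$, then $\ep(H)>0$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) For $d\leq4$ use Theorem \ref{main1} (2). For $d\geq5$ let $C$ be a smooth hyperplane section. As $H^1(\mo_X(k))=0$ for all $k$, we get
\[e(C,2)=h^0(\mo_C(m+d-4))-h^0(\mo_C(m))>0.\]

(2) The plane $x_0=\zeta x_1$, with $\zeta^d=-1$, cuts out $d$ lines through one point. Let $E$ be the exceptional curve of the blow-up of that point, so that $a=2$, and take $n=d$. Then $\dim V/V_1=1$, $\dim V/V_j=3$ for $2\leq j\leq d$, and $\dim W/W_j=\binom{j+1}2$ for $j\leq d-2$. Hence $e(E,d)=\binom d3-3d+5$, which is positive for $d\geq6$.
\end{proof}

Here is the idea of the proof of Theorem \ref{main2}. The Hodge bundle gives a volume form on every smooth model, and this form is regular unless the excess is already large. We degenerate the generic member to a curve of multiplicity $n$ along $E$, and compute the order of the form on the N\'eron model. The order is so small that the special fiber of the N\'eron model cannot map into a subvariety of large codimension.

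Several ingredients are borrowed. The volume form is the gauge form used for $p$-adic integration in \cite{GWZ,COW}. The degeneration is the deformation to the normal cone, used for linear systems by Donagi, Ein and Lazarsfeld \cite{DEL}. The last step is the usual lower bound for discrepancies on a smooth variety \cite[\S2.3]{KM}.

The answer to Question \ref{mque} given here is not complete. On Enriques and bielliptic surfaces the moduli of sheaves satisfy Yuan's bound but can be singular (see \cite{Sac} for the Enriques case), and we do not decide whether another model is smooth and flat. We do not determine the true growth of $\ep(mH)$ in Theorem \ref{main1} (1), where (\ref{excess}) suggests a quadratic rate. Nor do we treat singular total spaces or modifications of the base.

\section{A volume form on smooth models.}

Let $p:\mc\ra B$ be the universal curve. Since $L$ is nef and big, $H^1(X,L^{-1})=0$. Hence $h^0(\mo_\Gamma)=1$ and $h^0(\omega_\Gamma)=g$ for every member $\Gamma$. So
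\[\Lambda:=p_*\omega_{\mc/B}\]
is locally free of rank $g$, and its formation commutes with base change.

Let $\pi:Y\ra B'$ be a smooth model with associated torsor $T$. Pull-back along $\Gamma_F\ra J^1\ra T$ identifies $H^0(T,\Omega^1_{T/F})$ with the generic fiber of $\Lambda$. Let $B_0\subset B'$ be an open set on which $\omega_B$ has a generator $\beta$ and $\Lambda$ has a basis $\eta_1,\cdots,\eta_g$. Then
\begin{equation}\label{vol}
\Omega_Y:=\pi^*\beta\wedge\eta_1\wedge\cdots\wedge\eta_g
\end{equation}
is a rational section of $\omega_Y$. Other choices of $\beta$ and $\eta_i$ multiply it by a unit on $B_0$. Hence it makes sense to ask whether $\Omega_Y$ is regular over a given open subset of $B'$.

\begin{lemma}\label{l2}
Let $Y_1,Y_2$ be smooth irreducible varieties, proper over a variety $S$, and let $\psi:Y_1\dashrightarrow Y_2$ be a dominant generically finite rational map over $S$. A rational top form $\Omega$ on $Y_2$ is regular if and only if $\psi^*\Omega$ is regular.
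\end{lemma}

\begin{proof}
A rational top form on a smooth variety is regular if and only if it is locally square integrable. By properness, this means that it is square integrable over the preimage of every compact subset of $S$. These integrals are multiplied by $\deg\psi$ under pull-back.
\end{proof}

The next lemma is well known; compare \cite{She}.

\begin{lemma}\label{hilb}
The relative Hilbert scheme $\mc^{[g]}$ of $g$ points is a smooth variety of pure dimension $N+g$ at all points lying over $U$.
\end{lemma}

\begin{proof}
Inside the smooth variety $B\times X^{[g]}$, the scheme $\mc^{[g]}$ is the zero locus of the tautological section of the rank $g$ bundle $\mo(1)\boxtimes L^{[g]}$. At a point $(\Gamma,Z)$ with $\Gamma=\{f=0\}$, the derivative of this section is, up to sign,
\[V/\bc f\oplus\Hom(I_Z,\mo_Z)\ra H^0(L|_Z),\qquad(f',\phi)\mapsto f'|_Z+\phi(f).\]
A vector field defined near $Z$ gives an element of $\Hom(I_Z,\mo_Z)$. So the image of the second summand contains the submodule generated by the partial derivatives of $f$. The quotient by this submodule is $H^0(L|_{Z\cap\Sing\Gamma})$, and $V$ maps onto it when $\Gamma\in U$.
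\end{proof}

\begin{prop}\label{reg}
For every smooth model $\pi:Y\ra B'$, the form $\Omega_Y$ is regular over $B'\cap U$. If $\ep(Y)\leq\gamma(B')-2$, then it is regular over all of $B'$.
\end{prop}

\begin{proof}
Let $Y_0$ be the connected component of $\mc^{[g]}|_U$ which dominates $U$. It is smooth by Lemma \ref{hilb}, and its generic fiber is birational to $J^g$. We first show that $\Omega_{Y_0}$ is regular.

Let $\mc^{sm}$ be the smooth locus of $p$ over $U$, and let $Y_1\subset Y_0$ be its $g$-th relative symmetric power. The $g$-th fiber power of $\mc^{sm}$ over $U$ is finite over $Y_1$. On it, the pull-back of $\Omega_{Y_0}$ is a constant multiple of
\[\beta\wedge\bigwedge_{i=1}^g\Big(\sum_{j=1}^g\mathrm{pr}_j^*\eta_i\Big),\]
which is regular. By Lemma \ref{l2}, $\Omega_{Y_0}$ is regular on $Y_1$.

A point $(\Gamma,Z)$ of $Y_0\setminus Y_1$ consists of a reduced singular curve and a subscheme meeting its finite singular set. The subschemes of length $k$ supported at a given point of $X$ form a family of dimension $k-1$ \cite{Bri}. So for fixed $\Gamma$ such $Z$ depend on at most $g-1$ parameters, while $\Gamma$ depends on at most $N-1$. Thus $Y_0\setminus Y_1$ has codimension at least $2$, and $\Omega_{Y_0}$ is regular.

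Both $J^g$ and $T$ receive finite surjective morphisms from $J^1$, and the forms (\ref{vol}) correspond under these morphisms. Applying Lemma \ref{l2} twice, through a smooth model of $J^1$, gives the first assertion.

Finally, $\pi^{-1}(B'\setminus U)$ has codimension at least $\gamma(B')-\ep(Y)$ in $Y$. If this number is at least $2$, then $\Omega_Y$ has no poles.
\end{proof}

\begin{lemma}\label{gamma}
\begin{enumerate}
\item If $V$ embeds an open subset $X^\circ\subset X$ which contains all members of $B'$, then $\gamma(B')\geq2$.
\item If $V=H^0(X,mH)$ with $H$ very ample, then $\gamma(B)\geq m/2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members which are singular at a point of $X^\circ$ lie in the dual variety of $X^\circ$, which is irreducible. There is nothing to prove unless it is a hypersurface. In that case, by biduality \cite[Chapter 1]{GKZ}, its general member has exactly one singular point on $X^\circ$, and that point is a node. Such a member of $B'$ lies in $U$, because $V$ is base point free.

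(2) The line bundle $mH$ is $m$-very ample, that is, its sections surject onto its restriction to any subscheme of length at most $m+1$. Put $\delta=\lceil m/2\rceil$. We use \cite[Proposition 2.1]{KST}: for a $\delta$-very ample line bundle, every curve in a general $\delta$-dimensional linear subsystem is reduced, and its normalization has arithmetic genus at least $g-\delta$.

At a point with delta invariant $\delta_x$ and $r_x$ branches, the length of $\Sing\Gamma$ is at most the Milnor number $2\delta_x-r_x+1\leq2\delta_x$. So for the curves above $\Sing\Gamma$ has length at most $2\delta\leq m+1$, and they lie in $U$. The closed set $B\setminus U$ therefore misses a linear subspace of dimension $\delta$, and has codimension at least $\delta+1$.
\end{proof}

\section{Degeneration to a multiple curve.}

Fix $E$ and $n$ as in Theorem \ref{main2}. Choose a basis $f_0,\cdots,f_N$ of $V$ adapted to the filtration $V_\bullet$, with $\nu(f_0)=n$. The equations $f_0+\sum_{i\geq1}b_if_i$ give affine coordinates $b_1,\cdots,b_N$ on $B$. Put
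\[w_i:=\max\{n-\nu(f_i),0\},\qquad 1\leq i\leq N.\]
In this chart $|V_n|$ is defined by the vanishing of the $b_i$ with $w_i>0$. Counting the pairs $(i,j)$ with $\nu(f_i)<j\leq n-1$ in two ways gives
\begin{equation}\label{sumw}
\sum_{w_i>0}(w_i-1)=\sum_{j=1}^{n-1}\dim V/V_j.
\end{equation}

Let $R_0:=\bc(u_1,\cdots,u_N)[t]_{(t)}$. Let $R$ be the localization of an \'etale $R_0$-algebra at a prime over $(t)$; it will be chosen below. It is a discrete valuation ring with uniformizer $t$. Denote its residue field by $\kappa$ and its fraction field by $Q$. The substitution
\begin{equation}\label{arc}
b_i=t^{w_i}u_i
\end{equation}
defines a morphism $\Spec R\ra B$. It sends the generic point to the generic point of $B$, and the closed point to the generic point of $|V_n|$. We write $\mc_R$, $\Gamma_Q$ and $\Lambda_R$ for the pull-backs. The curve $\mc_R\subset X_R$ has equation $f=f_0+\sum t^{w_i}u_if_i$.

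\begin{prop}\label{neron}
One can choose $R$ so that $\Gamma_Q$ has a rational point. Let $\Lambda'\subset H^0(\Gamma_Q,\omega_{\Gamma_Q})$ be the lattice of invariant differentials of the N\'eron model of $J^0_Q$. Then $\Lambda'\subset\Lambda_R$, and
\[\ell:=\operatorname{length}_R(\Lambda_R/\Lambda')\geq\sum_{j=1}^{n-a}\dim W/W_j.\]
\end{prop}

\begin{proof}
\emph{Step 1: a second model of the curve.} Let $\mx_1$ be the blow-up of $X'_R$ along the curve $E_\kappa$ in its special fiber. It is regular. Since $V$ is base point free, $\Gamma_Q$ avoids the points blown up by $\mu$, so we may view it as a curve on $X'_Q$. Let $\mc_1$ be its closure in $\mx_1$. This is a Cartier divisor, hence Gorenstein, and $\mc_1\ra\mc_R$ is proper and birational.

Choose an affine open set $X''\subset X'$ meeting $E$, on which $\mu^*L$ is trivial, $E$ has an equation $s$, and $ds\wedge dx$ generates $\omega_{X'}$ for some function $x$. Then
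\[\mx^\circ:=\{s=tz\}\subset X''_R\times\mathbb{A}^1_z\]
is an open subset of $\mx_1$. It is smooth over $R$, its special fiber is $(E\cap X'')_\kappa\times\mathbb{A}^1_z$, and $dz\wedge dx$ generates $\omega_{\mx^\circ/R}$.

Write $\mu^*f_i=s^{\nu(f_i)}\varphi_i$, and denote restriction to $E$ by a bar, so that $\overline{\varphi}_i\neq0$. The function $\widetilde f:=t^{-n}\mu^*f$ is regular on $\mx^\circ$. Its reduction modulo $t$ is
\[P(z)=\overline{\varphi}_0z^n+\sum_{i\geq1,\ \nu(f_i)\leq n}u_i\,\overline{\varphi}_i\,z^{\nu(f_i)}.\]
This is a polynomial of degree exactly $n$ over the function field $\kappa(E)$ of $E_\kappa$. In particular $\{\widetilde f=0\}$ is flat over $R$, so it equals $\mc_1\cap\mx^\circ$. On this open set $\omega_{\mc_1/R}$ is generated by
\[\theta:=\Res\frac{dz\wedge dx}{\widetilde f}.\]

\emph{Step 2: a rational point.} As $V$ is base point free, $\nu(f_i)=0$ for some $i\geq1$. The variable $u_i$ occurs only in the constant term of $P$. So $u_i$ is transcendental over the field generated by the critical values of $P-u_i\overline\varphi_i$ and by $\bc(E)$, and $P$ is separable. Hence $\mc_1\ra\Spec R$ is smooth at some point of its special fiber. This holds for $R=R_0$, and a smooth morphism has sections \'etale locally. We choose $R$ so that $\mc_1$ has a section.

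\emph{Step 3: the N\'eron lattice.} Let $\mc'\ra\mc_1$ be a resolution of singularities. Then $\mc'$ is a regular proper flat curve over $R$ with a section. By \cite[9.5, Theorem 4]{BLR}, $\Pic^0_{\mc'/R}$ is the identity component of the N\'eron model of $J^0_Q$. By \cite[8.4, Theorem 1]{BLR}, its Lie algebra is $H^1(\mc',\mo_{\mc'})$. Duality gives
\[\Lambda'=H^0(\mc',\omega_{\mc'/R}).\]
The trace maps of the proper birational morphisms $\mc'\ra\mc_1\ra\mc_R$ are the identity on the generic fiber. Therefore
\begin{equation}\label{incl}
\Lambda'\subset H^0(\mc_1,\omega_{\mc_1/R})\subset\Lambda_R.
\end{equation}

\emph{Step 4: the colength.} Take a basis of $W$ adapted to $W_\bullet$. Let $\sigma_1,\cdots,\sigma_r$ be those of its elements for which
\[m_k:=n-a-\nu(\sigma_k)>0.\]
As in (\ref{sumw}), we have $\sum_km_k=\sum_{j=1}^{n-a}\dim W/W_j$. Each $\sigma_k$ gives an element $\rho_k:=\Res(\sigma_k/f)$ of $\Lambda_R$.

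Pulled back to $X''$ as a 2-form, $\sigma_k$ equals $s^{\nu(\sigma_k)+a-1}\psi_k\,ds\wedge dx$ with $\overline\psi_k\neq0$. Substituting $s=tz$ and $\mu^*f=t^n\widetilde f$, we find
\begin{equation}\label{pole}
\rho_k=t^{-m_k}\,z^{\nu(\sigma_k)+a-1}\psi_k\,\theta.
\end{equation}
The polynomials $z^{\nu(\sigma_k)+a-1}\overline\psi_k\in\bc(E)[z]$ are linearly independent over $\bc$, because the basis is adapted. Hence they are linearly independent over $\kappa$ in $\kappa(E)[z]$. Their degrees are at most $n-2$, so they remain linearly independent over $\kappa$ modulo $P$.

Suppose that $\sum c_k\rho_k\in\Lambda'$ with $c_k\in R$. By (\ref{incl}) this sum is a regular multiple of $\theta$. We claim that $c_kt^{-m_k}\in R$ for all $k$. If not, multiply the sum by the least power of $t$ which puts all these coefficients in $R$, and reduce modulo $t$. By (\ref{pole}) we get a non-trivial $\kappa$-linear relation modulo $P$ among the polynomials above, a contradiction.

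So the kernel of $R^r\ra\Lambda_R/\Lambda'$, $(c_k)\mapsto\sum c_k\rho_k$, is contained in $\bigoplus t^{m_k}R$. This gives $\ell\geq\sum m_k$.
\end{proof}

\begin{prop}\label{disc}
Let $\pi:Y\ra B'$ be a smooth model, where $B'$ meets $|V_n|$. Assume that $\Omega_Y$ is regular over a neighborhood of the generic point of $|V_n|$. Then every fiber over $|V_n|\cap B'$ has dimension at least
\[g+\ell-\sum_{w_i>0}(w_i-1).\]
\end{prop}

\begin{proof}
In (\ref{vol}) take $\beta=db_1\wedge\cdots\wedge db_N$, and let $\eta_1,\cdots,\eta_g$ be a basis of $\Lambda$ near the generic point of $|V_n|$.

The rational point of $\Gamma_Q$ gives rational points of $J^1_Q$ and of $T_Q$. With these as origins, $J^1_Q\ra T_Q$ becomes an isogeny $J_Q^0\ra T_Q$. There is an isogeny in the other direction such that both compositions are multiplication by a non-zero integer, which is a unit in $R$. Both isogenies extend to the N\'eron models. Hence $\Lambda'$ is also the lattice of invariant differentials of the N\'eron model $\mathcal N$ of $T_Q$. Let $\eta'_1,\cdots,\eta'_g$ be a basis of $\Lambda'$.

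Let $A$ be the local ring of $\mathcal N$ at a generic point of its special fiber. It is a discrete valuation ring with uniformizer $t$, and it is essentially smooth over $\bc[t]$. The module $\Omega^{N+g}_{A/\bc[t]}$ is free of rank one, generated by
\[\Xi:=du_1\wedge\cdots\wedge du_N\wedge\eta_1'\wedge\cdots\wedge\eta'_g.\]
The generic point of $\Spec A$ maps to the generic point of $T$, hence to that of $Y$. Since $\pi$ is proper, this extends to a morphism $\phi:\Spec A\ra Y$ over $B'$. We estimate the order of $\phi^*\Omega_Y\in\Omega^{N+g}_{A/\bc[t]}$ in two ways.

By (\ref{arc}) we have $\phi^*db_i=t^{w_i}du_i$. Also $\eta_1\wedge\cdots\wedge\eta_g$ is $t^{-\ell}\,\eta_1'\wedge\cdots\wedge\eta'_g$ up to a unit. Therefore
\begin{equation}\label{order}
\phi^*\Omega_Y=(\text{unit})\cdot t^{\sum w_i-\ell}\,\Xi.
\end{equation}

Now let $y\in Y$ be the image of the closed point of $\Spec A$, and let $c$ be its codimension. As $Y$ is smooth, a regular system of parameters $y_1,\cdots,y_c$ at $y$ extends to functions $y_1,\cdots,y_{N+g}$ such that $dy_1\wedge\cdots\wedge dy_{N+g}$ generates $\omega_Y$ at $y$. For $i\leq c$ the function $\phi^*y_i$ is divisible by $t$, and so is its differential relative to $\bc[t]$. The point $y$ lies over the generic point of $|V_n|$, so $\Omega_Y$ is regular at $y$. Hence $\phi^*\Omega_Y$ is divisible by $t^c$. Comparing with (\ref{order}) gives
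\[c\leq\sum_iw_i-\ell.\]

The closure of $y$ has dimension $N+g-c$. It maps onto $|V_n|\cap B'$, which has dimension $N-\#\{i\mid w_i>0\}$. So all of its fibers have dimension at least
\[g-c+\#\{i\mid w_i>0\}\geq g+\ell-\sum_{w_i>0}(w_i-1).\qedhere\]
\end{proof}

\section{Proof of the main theorems.}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\ep(Y)\leq\gamma(B')-2$. Then $\Omega_Y$ is regular by Proposition \ref{reg}, so Proposition \ref{disc} applies. By Proposition \ref{neron} and (\ref{sumw}),
\[\ell-\sum_{w_i>0}(w_i-1)\geq e(E,n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (1)]
Choose an integral curve $C$ with $C.K_X\geq1$, and an integer $r$ such that $rH-C$ and $rH-K_X$ are very ample. Put $L=mH$, $V=H^0(X,L)$ and $n=\lceil\sqrt m\,\rceil+1$. Take $m$ so large that $m>r(n+1)$.

For $0\leq j\leq n$, both $L-jC$ and $L-jC-K_X$ are very ample. In particular $V_n\neq V_{n+1}$. By Kodaira vanishing,
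\[\dim V/V_j=\chi(L|_{jC}),\qquad\dim W/W_j=\chi((K_X+L)|_{jC}).\]
The second number exceeds the first by $j\,C.K_X$. Hence
\[e(C,n)=\binom n2\,C.K_X\geq\frac m2.\]
Lemma \ref{gamma} (2) gives $\gamma(B)-1\geq m/2$. So both alternatives in Theorem \ref{main2} imply $\ep(Y)\geq m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2)]
Let $\Pic^L(X)$ be the connected component of $\Pic(X)$ containing $L$. Let $\widetilde M$ be the projective moduli scheme of semistable 1-dimensional sheaves $\mf$ with $\det\mf\in\Pic^L(X)$ and $\chi(\mf)=1$. All these sheaves are stable: their proper subsheaves have $\chi\leq0$, and their non-zero quotients have $\chi\geq1$. Let $M\subset\widetilde M$ be the fiber of $\det$ over $L$.

\emph{The scheme $\widetilde M$ is smooth.} If $L.K_X=0$, then $K_X$ is numerically trivial by the Hodge index theorem. So $X$ is a K3 or abelian surface, and smoothness is Mukai's theorem \cite{Muk}.

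Assume $L.K_X<0$, and let $\mg$ be the image of a non-zero map $\mf\ra\mf(K_X)$. Since $-K_X$ is nef, the subsheaf $\mg(-K_X)\subset\mf$ satisfies
\[\chi(\mg(-K_X))=\chi(\mg)-c_1(\mg).K_X\geq1.\]
So it is all of $\mf$, and $\chi(\mf)\geq1-L.K_X\geq2$, which is absurd. By Serre duality $\Ext^2(\mf,\mf)=0$.

\emph{The scheme $M$ is smooth.} This is clear if $q:=h^1(\mo_X)=0$, so let $q>0$. We claim that every translation of the Albanese variety lifts to $X$. If $K_X$ is numerically trivial, then $X$ is abelian and the claim holds. Otherwise $X$ is birationally ruled, and $0\leq K_X^2\leq8(1-q)$ forces $X=\p(\mathcal E)$ over an elliptic curve. Every section $C$ has $C^2=-C.K_X\geq0$, so $\mathcal E$ is semistable. By Atiyah's classification, every translate of $\mathcal E$ is a twist of $\mathcal E$ by a line bundle. This proves the claim.

Thus $G=\Aut^0(X)$ maps onto the Albanese variety. The stabilizer of $L$ in $G$ is affine, because $L$ is very ample, so it has finite image there. Hence the orbit of $L$ has dimension $q$ and is dense in $\Pic^L(X)$. The morphism $\det$ is $G$-equivariant, and generic smoothness shows that its fiber $M$ is smooth.

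\emph{The fibers have dimension $g$.} Over the smooth members of $|L|$, the support morphism $M\ra|L|$ is the relative Picard scheme of degree $g$. Let $Y$ be the connected component of $M$ containing it. This is a smooth model over $|L|$.

By \cite[Corollary 1.3]{Yuan}, if all components $C$ of a curve $\Gamma\in|L|$ satisfy $C.K_X\leq0$, then the stack of semistable sheaves with support $\Gamma$ has dimension at most $g-1$. This applies to every $\Gamma$, since $-K_X$ is nef. Stable sheaves have 1-dimensional automorphism groups, so all fibers of $Y\ra|L|$ have dimension at most $g$. Hence $\ep(L)=0$.
\end{proof}

\end{document}
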